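\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},ref=(\roman*),itemsep=0em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ndef}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathrm D}
\newcommand{\J}{\mathrm J}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
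\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Energy minimisers with prescribed Jacobian:\\ an elementary approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerra, Koch and Lindberg showed that, among planar maps with a given radially symmetric Jacobian $f$, the radial stretching has least $2p$-Dirichlet energy if $f$ is bounded by its averages over centred discs, but not in general. We give a short and self-contained proof of their theorem. Minimality and uniqueness follow from completing a square and expanding in Fourier series. For the counterexample we compose the radial stretching with one fixed area-preserving map, which takes circles to ellipses. The resulting datum is smooth and works for all $p$ at once. We also obtain short proofs of their uniqueness and non-uniqueness results in the whole plane.
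\end{abstract}

\section{Introduction}

In nonlinear elasticity, prescribing the local change of area of a deformation $u$ of a domain $\Omega\subseteq\R^2$ leads to the equation
\begin{equation}\label{eq:jac}
\J u\equiv\det\D u=f\quad\text{a.e.\ in }\Omega.
\end{equation}
This is one equation for two unknowns, and one may try to single out a solution by asking that it have least energy.

\begin{ndef}
Let $1\le p<\infty$. A solution $u\in\dot W^{1,2p}(\Omega,\R^2)$ of \eqref{eq:jac} is a \emph{$2p$-energy minimiser for $f$} if no other solution has a smaller value of $\int_\Omega|\D u|^{2p}\dd x$. Minimisers \emph{in a class} of maps are defined by restricting both $u$ and its competitors to that class.
\end{ndef}

For radially symmetric $f$, the symmetry and uniqueness of these minimisers were studied by \textsc{Guerra}, \textsc{Koch} and \textsc{Lindberg} \cite{GKL}. The purpose of this paper is to prove their main results by simpler means. We discuss the disc first and then the plane.

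\subsection{The Dirichlet problem in a disc}

After a dilation we may work in the unit disc $B$. Consider the problem
\begin{equation}\label{eq:dirichlet}
\begin{cases}
\J u=f&\text{a.e.\ in }B,\\
u=\id&\text{on }\p B,
\end{cases}
\end{equation}
for data which satisfy, with a given constant $c$,
\begin{equation}\label{eq:data}
\fint_B f\dd x=1,\qquad f\ge c>0.
\end{equation}
Let $X_p(B)$ be the set of such data in $L^p(B)$ if $p>1$, and in $L\log L(B)$ if $p=1$, with the corresponding norm. If $f=f(r)$ is radially symmetric, then \eqref{eq:dirichlet} is solved by the \emph{radial stretching}
\begin{equation}\label{eq:stretching}
\phi_1(re^{i\theta})\equiv\rho(r)e^{i\theta},\qquad \rho(r)\equiv\Big(\int_0^r2sf(s)\dd s\Big)^{1/2}.
\end{equation}
The following question is recorded in \cite[Question 9]{Ye}.

\begin{question}[H\'elein]
Does $\phi_1$ have the least Dirichlet energy among solutions of \eqref{eq:dirichlet}?
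\end{question}

The main theorem of \cite{GKL} says that the answer depends on $f$. We prove it in a somewhat stronger form.

\begin{bigthm}\label{thm:A}
The radial stretching is minimising under a condition on $f$, but not in general:
\begin{enumerate}
\item\label{it:sym} Let $1\le p<\infty$, and let $f\in X_p(B)$ be radially symmetric with
\[
f(r)\le\fint_{B_r}f\dd x\quad\text{for a.e.\ }r\in(0,1).
\]
Then $\phi_1$ is a $2p$-energy minimiser for $f$, and $\|\D\phi_1\|_{L^{2p}(B)}^2\le C_p\|f\|_{X_p(B)}$. It is the only minimiser modulo rotations, and the only minimiser in the class $\id+W_0^{1,2p}$.
\item\label{it:nonsym} For every $c\in(0,1)$ there are a radially symmetric $f\in C^\infty(\overline B)$ satisfying \eqref{eq:data} and a smooth diffeomorphism $u$ of $\overline B$ solving \eqref{eq:dirichlet} such that
\[
\|\D u\|_{L^{2p}(B)}<\|\D\phi_1\|_{L^{2p}(B)}\quad\text{for all }p\in[1,\infty].
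\]
In particular, there is no $p$ for which $\phi_1$ is a $2p$-energy minimiser in $\id+W_0^{1,2p}$.
\end{enumerate}
\end{bigthm}

In \cite{GKL}, part \ref{it:nonsym} is stated for $f\in L^\infty$ and $p$ in a bounded interval; the datum constructed there is discontinuous and has a small infimum.

Let us compare the proofs. For part \ref{it:sym}, the argument of \cite{GKL} applies a generalised isoperimetric inequality to the image of each circle. It relies on the continuity and the change of variables formula for maps of finite distortion, on degree theory and, for uniqueness, on a lifting theorem for Sobolev maps. We keep the idea of comparing energies circle by circle, but replace these tools by the identity \eqref{eq:identity}. It writes the excess energy of any $W^{1,2}$ solution as a sum of squares, and its equality case is a linear ordinary differential equation for each Fourier coefficient.

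The ingredients of this identity are classical. One is the area formula from \textsc{Hurwitz}'s proof of the isoperimetric inequality \cite{Hurwitz}. The other is a weighted completion of the square, as in the method of free Lagrangians of \textsc{Iwaniec} and \textsc{Onninen} \cite{IO}. A closely related combination was used by \textsc{Koski} and \textsc{Onninen} \cite[\S4]{KO} for weighted energies of homeomorphisms between annuli. For other symmetry and minimality results under a Jacobian constraint, see \cite{BKV,SS}.

The larger simplification is in part \ref{it:nonsym}. In \cite{GKL} the datum degenerates on a disc, so that the energy of $\phi_1$ blows up, and the work lies in building uniformly Lipschitz competitors. This is done by a piecewise construction which uses a theorem of \textsc{Fonseca} and \textsc{Parry} \cite{FP}, the \textsc{Dacorogna}--\textsc{Moser} theory \cite{DM} and an estimate of \textsc{Rivi\`ere} and \textsc{Ye} \cite{RY}. We also make the energy of $\phi_1$ large, but we only try to save a fixed fraction of it. If $f$ has a tall, thin peak along a circle, then most of the energy comes from $\p_r\phi_1$ near that circle. It is therefore enough to compose $\phi_1$ with an area-preserving map which shortens radial vectors along \emph{one} circle, and such a map can be written down directly.

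\subsection{The problem in the whole plane}

Let $\mathscr H^p(\R^2)$ denote the real Hardy space, which is $L^p(\R^2)$ for $p>1$. In \cite{Iwaniec}, \textsc{Iwaniec} proposed to construct a continuous right inverse of $\J\colon\dot W^{1,2p}\to\mathscr H^p$ from energy minimisers, and one step of his programme was their uniqueness modulo rotations. (According to the recent preprint \cite{Suragan}, this operator is not even surjective.) The proof of Theorem \ref{thm:A}\ref{it:sym} gives uniqueness for a class of data.

\begin{bigcor}\label{cor:B}
Let $1\le p<\infty$, and let $f\in\mathscr H^p(\R^2)$ be radially symmetric with $|f(r)|\le\fint_{B_r}f\dd x$ for a.e.\ $r>0$. Then $\|\D\phi_1\|^2_{L^{2p}(\R^2)}\le C_p\|f\|_{\mathscr H^p(\R^2)}$, and $\phi_1$ is the only $2p$-energy minimiser for $f$ modulo rotations.
\end{bigcor}

This is proved in \cite{GKL} with a restriction when $p=1$: the competitors must be continuous and satisfy the change of variables formula. No such restriction is needed here. The second main result of \cite{GKL} is that uniqueness can fail.

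\begin{bigthm}\label{thm:C}
There is a radially symmetric $f\in C_c^\infty(\R^2)$ which, for every $1\le p<\infty$, belongs to $\mathscr H^p(\R^2)$ and has uncountably many $2p$-energy minimisers modulo rotations.
\end{bigthm}

The original proof uses an existence theorem of \textsc{Kneuss} \cite{Kneuss}, the openness theorem of \textsc{Iwaniec} and \textsc{\v Sver\'ak} \cite{IS}, lifting, and Sierpi\'nski's theorem on partitions of an interval. We use the same mechanism, which is to rotate a minimiser in the domain, but the area formula is all we need to tell the rotated maps apart.

\subsection*{Outline}

Section \ref{sec:polar} contains the area formula. The two parts of Theorem \ref{thm:A} are proved, independently of each other, in Sections \ref{sec:sym} and \ref{sec:nonsym}. Corollary \ref{cor:B} is proved at the end of Section \ref{sec:sym}, and Theorem \ref{thm:C} in Section \ref{sec:nonunique}.

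\subsection*{Notation}

We identify $\R^2$ with $\C$ and write $z=re^{i\theta}$. The disc and the circle of radius $r$ about $0$ are $B_r$ and $\mathbb S_r$, and $B_\infty\equiv\R^2$. Matrices carry the Euclidean norm, and $\fint$ denotes an average. The space $\dot W^{1,q}$ consists of the $W^{1,q}_{\mathrm{loc}}$ maps with gradient in $L^q$. Two maps $u,v$ \emph{agree modulo rotations} if $v-\omega u$ is constant for some $\omega\in\C$ with $|\omega|=1$. In the class $\id+W_0^{1,2p}$ one may also require that maps take values in $\overline B$; this affects none of the proofs. Finally, $\|f\|_{L\log L(B)}$ is the infimum of those $\lambda>0$ for which $\int_B(|f|/\lambda)\log(e+|f|/\lambda)\dd x\le1$.

\section{Polar coordinates and Fourier coefficients}\label{sec:polar}

Let $0<R\le\infty$ and $u\in W^{1,2}_{\mathrm{loc}}(B_R,\C)$. With $\p_\tau\equiv r^{-1}\p_\theta$, we have
\begin{equation}\label{eq:polar}
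|\D u|^2=|\p_ru|^2+|\p_\tau u|^2,\qquad \J u=\im\big(\overline{\p_ru}\,\p_\tau u\big).
\end{equation}
As a function of $(r,\theta)$, the map $u$ is of class $W^{1,2}$ on $I\times(\R/2\pi\Z)$ for every interval $I\Subset(0,R)$. Hence its Fourier coefficients
\[
\hat u_k(r)\equiv\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})e^{-ik\theta}\dd\theta,\qquad k\in\Z,
\]
are locally absolutely continuous on $(0,R)$. For a.e.\ $r$, the coefficients of $\p_ru$ and $\p_\tau u$ are $\hat u_k'(r)$ and $ik\hat u_k(r)/r$.

\begin{lemma}[Area formula]\label{lem:area}
For a.e.\ $r\in(0,R)$ we have, with absolute convergence,
\[
\frac1\pi\int_{B_r}\J u\dd x=\sum_{k\in\Z}k\,|\hat u_k(r)|^2.
\]
\end{lemma}

\begin{proof}
For smooth maps, Green's theorem gives
\[
\int_{B_r}\J u\dd x=\frac12\int_0^{2\pi}\im(\bar u\,\p_\theta u)(re^{i\theta})\dd\theta.
\]
In general, fix $R'<R$ and approximate $u$ by smooth maps in $W^{1,2}(B_{R'})$. By Fubini's theorem a subsequence converges in $W^{1,2}(\mathbb S_r)$ for a.e.\ $r<R'$, and for these radii both sides pass to the limit. Now apply Parseval's identity.
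\end{proof}

For a radially symmetric $f\in L^1_{\mathrm{loc}}(B_R)$ we write
\[
m(r)\equiv\fint_{B_r}f\dd x,
\]
and we also regard $m$ as a radially symmetric function on $B_R$. Suppose that $m>0$ on $(0,R)$, and set $\mu\equiv f/m$. The function $\rho=r\sqrt m$ from \eqref{eq:stretching} is then locally absolutely continuous on $(0,R)$, with $\rho\rho'=rf$. By \eqref{eq:polar},
\begin{equation}\label{eq:radial}
\J\phi_1=f,\qquad \mu=\frac{r\rho'}{\rho},\qquad |\D\phi_1|^2=(\rho')^2+\frac{\rho^2}{r^2}=(1+\mu^2)\,m.
\end{equation}
Since $\phi_1$ is continuous at $0$, the origin is removable: $\phi_1\in\dot W^{1,2p}(B_R)$ whenever $(1+\mu^2)m\in L^p(B_R)$.

\section{Data with symmetric energy minimisers}\label{sec:sym}

The next proposition treats the disc and the plane together.

\begin{prop}\label{prop:min}
Let $1\le p<\infty$ and $0<R\le\infty$. Let $f\in L^1_{\mathrm{loc}}(B_R)$ be radially symmetric, with $|f|\le m$ a.e.\ and $m\in L^p(B_R)$. Then
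\[
\|\D\phi_1\|_{L^{2p}(B_R)}^2\le2\|m\|_{L^p(B_R)},
\]
and the $2p$-energy minimisers for $f$ are exactly the maps which agree with $\phi_1$ modulo rotations.
\end{prop}

\begin{proof}
We have $|m'|=2|f-m|/r\le4m/r$, so by Gr\"onwall's inequality $m$ is either identically zero or positive on $(0,R)$. In the first case $f=0$, $\phi_1=0$ and the claim is trivial. So let $m>0$. Then $|\mu|\le1$, and the estimate follows from \eqref{eq:radial}.

Let $u\in\dot W^{1,2p}(B_R,\C)$ solve $\J u=f$. By \eqref{eq:polar},
\[
|\D u|^2=|\p_ru+i\mu\,\p_\tau u|^2+(1-\mu^2)|\p_\tau u|^2+2\mu f.
\]
By Parseval's identity and Lemma \ref{lem:area}, for a.e.\ $r$,
\[
\fint_{\mathbb S_r}|\p_\tau u|^2=\frac1{r^2}\sum_kk^2|\hat u_k|^2=m+\frac1{r^2}\sum_kk(k-1)|\hat u_k|^2.
\]
Since $(1-\mu^2)m+2\mu f=(1+\mu^2)m=|\D\phi_1|^2$, we obtain
\begin{equation}\label{eq:identity}
\fint_{\mathbb S_r}|\D u|^2=|\D\phi_1|^2+\fint_{\mathbb S_r}|\p_ru+i\mu\,\p_\tau u|^2+\frac{1-\mu^2}{r^2}\sum_kk(k-1)|\hat u_k|^2.
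\end{equation}
Every term on the right is non-negative. Hence, by Jensen's inequality,
\begin{equation}\label{eq:jensen}
\fint_{\mathbb S_r}|\D u|^{2p}\ge\Big(\fint_{\mathbb S_r}|\D u|^2\Big)^p\ge|\D\phi_1|^{2p},
\end{equation}
and integration in $r$ shows that $\phi_1$ is a minimiser. So is every map which agrees with it modulo rotations.

Conversely, if $u$ is a minimiser, then equality holds in \eqref{eq:jensen} for a.e.\ $r$. By \eqref{eq:identity}, $\p_ru+i\mu\,\p_\tau u=0$ a.e. Taking Fourier coefficients and using \eqref{eq:radial}, we get $\hat u_k'=k(\rho'/\rho)\hat u_k$. Thus $\hat u_k=\gamma_k\rho^k$ for constants $\gamma_k\in\C$, and Lemma \ref{lem:area} becomes
\[
1=\sum_kk\,|\gamma_k|^2\rho(r)^{2k-2}\quad\text{for a.e.\ }r.
\]
As $\rho$ is continuous and non-constant, this holds for two different values of $\rho$. The function $t\mapsto kt^{2k-2}$ is constant for $k=0,1$ and strictly increasing on $(0,\infty)$ for every other integer $k$. Therefore $\gamma_k=0$ for $k\ne0,1$, and $|\gamma_1|=1$. In other words, $u=\gamma_0+\gamma_1\phi_1$.
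\end{proof}

It remains to estimate $m$ in terms of $f$. In the variable $s=\pi r^2$, the function $m$ is the mean of $f$ over $(0,s)$. So the one-dimensional Hardy inequality reads
\begin{equation}\label{eq:hardy}
\|m\|_{L^p(B_R)}\le\frac p{p-1}\|f\|_{L^p(B_R)},\qquad 1<p<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}\ref{it:sym}]
We claim that $\|m\|_{L^p(B)}\le C_p\|f\|_{X_p(B)}$. For $p>1$ this is \eqref{eq:hardy}. For $p=1$, let $\lambda>\|f\|_{L\log L(B)}$ and apply Young's inequality $st\le s\log(e+s)+e^t$ with $s=f/\lambda$ and $t=\log(1/|x|)$. Together with Fubini's theorem, it gives
\[
\int_Bm\dd x=\int_0^1\frac2r\int_{B_r}f\dd x\dd r=2\int_Bf\log\frac1{|x|}\dd x\le2\lambda\Big(1+\int_B\frac{\dd x}{|x|}\Big)=2(1+2\pi)\lambda.
\]
This proves the claim, so Proposition \ref{prop:min} applies. Since $\phi_1=\id$ on $\p B$, a minimiser in $\id+W_0^{1,2p}$ has the same energy as $\phi_1$. It is therefore of the form $\gamma_0+\gamma_1\phi_1$, and its boundary values force $\gamma_0=0$ and $\gamma_1=1$.
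\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
By Proposition \ref{prop:min} and \eqref{eq:hardy}, we only have to show that $\|m\|_{L^1}\le C\|f\|_{\mathscr H^1}$. We use Fefferman's inequality $|\int f\ell\dd x|\le C\|f\|_{\mathscr H^1}\|\ell\|_{\mathrm{BMO}}$, valid for bounded $\ell$ \cite{FS}. For $0<a<b<\infty$, Fubini's theorem gives
\[
\int_{B_b\setminus B_a}m\dd x=2\int_{\R^2}f\ell\dd x,\qquad \ell(x)\equiv\min\Big\{\log\frac ba,\ \log^+\frac b{|x|}\Big\}.
\]
The function $\ell$ is a truncation of $\log b-\log|x|$, so its BMO seminorm is bounded independently of $a$ and $b$. As $m\ge0$, we may let $a\to0$ and $b\to\infty$.
\end{proof}

\section{Data with non-symmetric energy minimisers}\label{sec:nonsym}

We begin with the area-preserving map described in the Introduction. It sends each circle $\mathbb S_r$ to an ellipse of the same area. The angle is reparametrised, by a form of Kepler's equation, so that area is also preserved locally.

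\begin{lemma}[Mapping circles onto ellipses]\label{lem:ellipses}
There is a smooth diffeomorphism $\Phi$ of $\overline B$ such that
\[
\J\Phi=1\ \text{ in }B,\qquad\Phi=\id\ \text{ near }\p B,\qquad|\p_r\Phi|=\tfrac45\ \text{ on }\mathbb S_{1/4}.
\]
\end{lemma}

\begin{proof}
Choose $h\in C^\infty([0,1])$, constant near $0$ and zero near $1$, such that $\kappa(r)\equiv rh'(r)$ satisfies
\[
0\le\kappa\le\tfrac35,\qquad\kappa=\tfrac35\ \text{ near }r=\tfrac14,\qquad e^{h(1/4)}=\tfrac12.
\]
For instance, truncate the function $s\mapsto(3s+\log2)/5$ at the levels $-1$ and $0$, mollify it with an even kernel supported in $[-\frac1{10},\frac1{10}]$, and substitute $s=\log r$.

Put $a(r)\equiv re^{h(r)}$ and $b(r)\equiv re^{-h(r)}$, so that
\[
a'=(1+\kappa)e^h>0,\qquad b'=(1-\kappa)e^{-h}>0,
\]
and define
\[
E(re^{it})\equiv a(r)\cos t+i\,b(r)\sin t,\qquad K(re^{it})\equiv re^{i(t+\kappa(r)\sin t\cos t)}.
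\]
Both maps are linear near $0$, hence smooth, and both equal the identity near $\p B$. By \eqref{eq:polar} they have the same positive Jacobian:
\[
\J E=\frac{a'b\cos^2t+ab'\sin^2t}{r}=1+\kappa\cos2t=\J K.
\]
Both are bijections of $\overline B$. Indeed, $E$ maps the circles $\mathbb S_r$ bijectively onto strictly nested ellipses which fill $\overline B\setminus\{0\}$, and $K$ maps each circle bijectively onto itself. Hence $\Phi\equiv E\circ K^{-1}$ is a smooth diffeomorphism of $\overline B$, with $\J\Phi=1$ and $\Phi=\id$ near $\p B$.

At $r=\frac14$ we have $a'=\frac85\cdot\frac12=\frac45$ and $b'=\frac25\cdot2=\frac45$. There we also have $\kappa'=0$, so $\p_rK=K/|K|$. Differentiating $\Phi\circ K=E$ in $r$, we find
\[
(\p_r\Phi)\circ K=\p_rE=\tfrac45e^{it}\quad\text{on }\mathbb S_{1/4}.
\]
Since $K(\mathbb S_{1/4})=\mathbb S_{1/4}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\ref{it:nonsym}]
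Let $\Phi$ be as in Lemma \ref{lem:ellipses} and let $L\equiv\max|\D\Phi|$. By continuity we can fix $0<\delta<\min\{1-c,\frac1{32}\}$ such that
\begin{equation}\label{eq:short}
|\p_r\Phi(w)|\le\tfrac9{10}\quad\text{whenever }\big||w|^2-\tfrac1{16}\big|\le2\delta.
\end{equation}
Let $g\ge0$ be smooth and radially symmetric, with $\fint_Bg\dd x=1$ and with support in the annulus $\{\frac1{16}<r^2<\frac1{16}+\delta\}$. We take
\[
f\equiv1-\delta+\delta g,\qquad u\equiv\Phi\circ\phi_1,
\]
where $\phi_1$ is the radial stretching for $f$. Then $f$ satisfies \eqref{eq:data}. The map $\phi_1$ is linear near $0$ and is a smooth diffeomorphism of $\overline B$, so $u$ is a smooth diffeomorphism solving \eqref{eq:dirichlet}.

We have $\rho^2=(1-\delta)r^2+\delta G(r)$, where $G(r)\equiv\frac1\pi\int_{B_r}g\dd x$ lies in $[0,1]$ and vanishes for $r\le\frac14$. Consequently
\[
|\rho^2-r^2|\le\delta,\qquad\sqrt{1-\delta}\le\rho/r\le2.
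\]
By the chain rule, $|\p_\tau u|\le L\rho/r\le2L$ and $\p_ru=\rho'\,(\p_r\Phi)\circ\phi_1$. On $\supp g$ we have $|\rho^2-\frac1{16}|\le2\delta$, so \eqref{eq:short} gives $|\p_ru|\le\frac9{10}\rho'$. Elsewhere $\rho'=(1-\delta)r/\rho\le1$, so $|\p_ru|\le L$. In both cases
\[
|\D u|\le\tfrac9{10}|\D\phi_1|+3L.
\]
Let $\|\cdot\|_q$ denote the $L^q$ norm for the probability measure $\dd x/\pi$ on $B$. Then, for all $p\in[1,\infty]$,
\begin{equation}\label{eq:gain}
\|\D u\|_{2p}\le\tfrac9{10}\|\D\phi_1\|_{2p}+3L.
\end{equation}

On the other hand $|\D\phi_1|\ge\rho'=rf/\rho\ge\delta g/2$. Since $\|g\|_1=1$, H\"older's inequality yields
\[
\|\D\phi_1\|_{2p}\ge\frac\delta2\|g\|_2\ge\frac\delta2\Big(\frac{\pi}{|\supp g|}\Big)^{1/2}.
\]
The constants $L$ and $\delta$ do not depend on $g$. We may thus choose $g$ with so thin a support that the right-hand side exceeds $30L$. Then \eqref{eq:gain} gives $\|\D u\|_{2p}<\|\D\phi_1\|_{2p}$ for all $p\in[1,\infty]$.
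\end{proof}

\section{Uncountably many energy minimisers}\label{sec:nonunique}

We first recall why a minimiser exists, on $\R^2$ or in the class $\id+W_0^{1,2p}$, as soon as there is one competitor of finite energy. Take a minimising sequence, normalised in the first case to have mean zero on $B$. By the Poincar\'e inequality and Rellich's theorem, a subsequence converges weakly in $W^{1,2p}$ and strongly in $L^2$ on every disc in the domain. The identity $\J u=\p_1(u^1\p_2u^2)-\p_2(u^1\p_1u^2)$ shows that the Jacobians converge as distributions. So the limit is a competitor, and it is a minimiser by weak lower semicontinuity.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take a non-zero real function $\chi\in C_c^\infty(\R)$ with support in $(1,2)$, and set
\[
v(re^{i\theta})\equiv\chi(r)e^{i\theta}+\chi(r-1)e^{-i\theta},\qquad f\equiv\J v.
\]
The two summands have disjoint supports. So $f\in C_c^\infty(\R^2)$ is radially symmetric, and
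\begin{equation}\label{eq:signs}
\frac1\pi\int_{B_r}f\dd x=\chi(r)^2-\chi(r-1)^2.
\end{equation}
In particular $f$ has integral zero. It is thus a multiple of an $\mathscr H^1$-atom, and it lies in $\mathscr H^p(\R^2)$ for all $p\ge1$.

Fix $p$. Since $v$ has finite energy, there is a $2p$-energy minimiser $u$ for $f$, and each of the maps $u_\alpha(z)\equiv u(e^{i\alpha}z)$ is a minimiser too. The function \eqref{eq:signs} is positive on one interval and negative on another. By Lemma \ref{lem:area}, there are integers $k>0>l$ such that neither $\hat u_k$ nor $\hat u_l$ vanishes identically. If $u_\alpha-\omega u_\beta$ is constant, then its $k$-th and $l$-th Fourier coefficients vanish, and so
\[
e^{ik(\alpha-\beta)}=\omega=e^{il(\alpha-\beta)}.
\]
Hence no two of the maps $u_\alpha$ with $0\le\alpha<2\pi/(k-l)$ agree modulo rotations.
\end{proof}

The same reasoning applies to the Dirichlet problem. Non-uniqueness in this setting is conjectured in the December 2020 version of \cite{GKL}. To our recollection it is established in the journal version, so we claim no novelty for the statement.

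\begin{cor}
For every $1\le p<\infty$, the datum of Theorem \ref{thm:A}\ref{it:nonsym} has uncountably many $2p$-energy minimisers in $\id+W_0^{1,2p}$.
\end{cor}

\begin{proof}
Let $u$ be a minimiser in this class. If $u=\hat u_1(r)e^{i\theta}$, then $|\hat u_1|=\rho$ by Lemma \ref{lem:area}. This gives $|\D u|^2=|\hat u_1'|^2+\rho^2/r^2\ge|\D\phi_1|^2$, contrary to Theorem \ref{thm:A}\ref{it:nonsym}. So $\hat u_k$ is not identically zero for some $k\ne1$. The minimisers $e^{-i\alpha}u(e^{i\alpha}z)$ have $k$-th coefficient $e^{i(k-1)\alpha}\hat u_k$, and are therefore distinct for $0\le\alpha<2\pi/|k-1|$.
\end{proof}

\end{document}
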